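\documentclass[12pt,a4paper]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\hf}{\frac{1}{2}}

\begin{document}

\title{On the all-loop renormalization and the two-loop effective potential in the higher-derivative chiral superfield theory with an arbitrary K\"{a}hler potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, to all loop orders, the structure of the divergences in the four-dimensional chiral superfield theory with higher derivatives in the chiral Lagrangian, for an arbitrary K\"{a}hler potential and an arbitrary chiral potential. Only the K\"{a}hler potential is renormalized, and its counterterms are independent of the chiral potential. We calculate its beta function through three loops. For one superfield, we also obtain the two-loop effective potential in closed form and classify the finite models. In particular, the quartic model is strictly renormalizable, and it is asymptotically free when its K\"{a}hler metric is positive.
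\end{abstract}

\maketitle

\section{Introduction}

Higher derivatives soften the propagators at large momenta and can turn a nonrenormalizable theory into a renormalizable one. Gravity is the best known example \cite{Stelle}. Four-derivative sigma models, both bosonic and supersymmetric \cite{sigma}, and the dynamics of the chiral compensator \cite{BP} have been studied from the same viewpoint. For chiral superfields, the extra derivatives can be placed either in the general Lagrangian, as $\int d^8z\,\bar\Phi\Box\Phi$, or in the chiral one, as $\int d^6z\,\Phi\Box\Phi$ \cite{Ant}. Effective potentials for the first choice were found in \cite{high}.

The second choice was quantized by Gama, Gomes, Nascimento, Petrov and da Silva \cite{GGNPS}, who obtained the one-loop K\"{a}hlerian effective potential for an arbitrary general Lagrangian $K(\Phi,\bar\Phi)$. They showed that the minimal model, $K=\bar\Phi\Phi$, is finite. For nonminimal $K$ they found a divergence proportional to $K_{\Phi\bar\Phi}^2$, and concluded that such models are neither one-loop finite nor renormalizable. Later work treated nonlocal form factors at one loop \cite{nonlocal} and polynomial ones at two loops \cite{GNP}, the two-loop calculation being restricted to a bilinear general Lagrangian. Without higher derivatives, the effective K\"{a}hler potential is known at two loops for arbitrary $K$ \cite{GN} and at three loops for minimal $K$ \cite{Martin}; leading divergences of the general model were studied in \cite{IMT}. To our knowledge, the nonminimal model of \cite{GGNPS} has not been examined beyond one loop.

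In this paper we solve its renormalization problem at all orders, for any number of superfields. We show that every divergence is absorbed into $K$. Thus the theory is renormalizable in the same sense as a two-dimensional sigma model \cite{Friedan}, and in the usual strict sense when $K$ is quartic. Both negative conclusions of \cite{GGNPS} then have to be revised. We also calculate the three-loop beta function of $K$, and extend the effective potential of \cite{GGNPS} to two loops.

The argument rests on the vanishing of closed loops of chiral propagators. This fact is familiar from the nonrenormalization theorem \cite{GRS} and from the supersymmetric description of polymers \cite{PS}; what we add is the resulting bound on the degree of divergence and its consequences. The effective potential is defined as in \cite{BKY}, and the superspace conventions are those of \cite{WB}. All statements refer to Euclidean perturbation theory.

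\section{Arbitrary general Lagrangian}

We consider $N$ chiral superfields with the action
\be
\label{action}
S=\int d^8z\,K(\Phi,\bar\Phi)+\Big[\int d^6z\Big(-\frac a2\Phi^i\Box\Phi^i+W(\Phi)\Big)+h.c.\Big],
\ee
where $K$ is real analytic and $W$ is holomorphic. Any constant nondegenerate symmetric matrix in the higher-derivative term can be brought to the form $a\delta_{ij}$, $a>0$, by a linear change of the fields. Subscripts on $K$ denote derivatives, and repeated indices are contracted with $\delta^{ij}$ or $\delta^{\bar i\bar j}$. Terms $f(\Phi)+\bar f(\bar\Phi)$ drop out of $\int d^8z$, so equalities between K\"{a}hler potentials are understood modulo such terms.

After the Wick rotation, $\Box\to-p^2$ and the functional weight is $e^{S}$. We use dimensional reduction with $d=4-2\epsilon$ and modified minimal subtraction, and we denote
\be
\int_p=\int\frac{d^dp}{(2\pi)^d},\qquad \kappa=\frac{1}{16\pi^2a^2}.
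\ee

Let us split $\Phi\to\Phi+\phi$, with an arbitrary background $\Phi$. We write $W=\hf aM^2\Phi^i\Phi^i+W_1$, where $M^2>0$ is an auxiliary parameter. For the moment, $W_1$ and the whole of $K$, including its bilinear part, are treated as interactions. In terms of $y=x+i\theta\sigma\bar\theta$ and $\bar y=x-i\theta\sigma\bar\theta$, the only propagators are
\bea
\label{props}
\langle\phi^i(1)\phi^j(2)\rangle&=&-\frac{\delta^{ij}}{a}\,\delta^2(\theta_1-\theta_2)\int_p\frac{e^{ip(y_1-y_2)}}{p^2+M^2},\nonumber\\
\langle\bar\phi^{\bar i}(1)\bar\phi^{\bar j}(2)\rangle&=&-\frac{\delta^{\bar i\bar j}}{a}\,\delta^2(\bar\theta_1-\bar\theta_2)\int_p\frac{e^{ip(\bar y_1-\bar y_2)}}{p^2+M^2}.
\eea
We call them chiral and antichiral lines.

Let $\gamma$ be a one-particle irreducible (1PI) supergraph, or a 1PI subgraph of a larger one. It has $L\geq1$ loops, $P$ lines, $V_K$ vertices from $K$, and $V_W$ vertices from $W_1$ or $\bar W_1$. Dimensional analysis bounds its degree of divergence by $L+1-V_K-2V_W$, which would allow counterterms with arbitrarily many derivatives. The true bound is much stronger, and we derive it in two steps.

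First, the product of the functions $\delta^2(\theta_u-\theta_v)$ around a cycle vanishes, since it is proportional to $\delta^2(0)$. Hence, in a nonzero supergraph the chiral lines form a forest on the set of $K$- and $W_1$-vertices. Likewise, the antichiral lines form a forest on the set of $K$- and $\bar W_1$-vertices. Let $c$ and $\bar c$ be the numbers of trees in these forests, an isolated vertex being counted as a tree. If $V_K=0$, all the lines of $\gamma$ are of one kind and $\gamma$ vanishes, so we may assume $V_K,c,\bar c\geq1$. Then $P=2V_K+V_W-c-\bar c$. Using $L=P-V_K-V_W+1$, we find that the loop integrations and the denominators contribute
\be
\label{den}
4L-2P=4-2V_W-2c-2\bar c .
\ee

Second, we bound the degree of the numerator. We take $y_v$ as the integration variable at the $K$- and $W_1$-vertices, and $\bar y_v$ at the $\bar W_1$-vertices. At a $K$-vertex one has $\bar y_v=y_v-2i\theta_v\sigma\bar\theta_v$. The background fields carry only external momenta, so the entire dependence of the numerator on the loop momenta is contained in
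\be
\label{expo}
\exp\Big(2\sum_{v}\theta_v(\sigma\cdot q_v)\bar\theta_v\Big).
\ee
Here the sum runs over the $K$-vertices, and $q_v$ is the total momentum entering $v$ through antichiral lines.

Let $k_v$ be the part of $q_v$ that is linear in the loop momenta of $\gamma$. By momentum conservation, $-k_v$ enters $v$ through chiral lines, and no net loop momentum enters a $W_1$- or $\bar W_1$-vertex. Each line of a tree carries its momentum out of one vertex of that tree and into another. Therefore the sum of $k_v$ over the $K$-vertices of any single tree, chiral or antichiral, is zero. Moreover, the delta functions in (\ref{props}) make $\theta_v$ constant on each chiral tree and $\bar\theta_v$ constant on each antichiral tree. It follows that
\be
\sum_vk_v=0,\qquad \sum_vk_v\theta_v=0,\qquad \sum_vk_v\bar\theta_v=0 .
\ee
Choosing a reference $K$-vertex $0$, we thus have
\be
\sum_v\theta_v(\sigma\cdot k_v)\bar\theta_v=\sum_v(\theta_v-\theta_0)(\sigma\cdot k_v)(\bar\theta_v-\bar\theta_0).
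\ee
The differences $\theta_v-\theta_0$ contain at most $2(c-1)$ independent Grassmann variables, and the differences $\bar\theta_v-\bar\theta_0$ at most $2(\bar c-1)$. So (\ref{expo}) is a polynomial of degree at most $2\min(c,\bar c)-2$ in the loop momenta of $\gamma$. Adding (\ref{den}), we arrive at
\be
\label{omega}
\omega(\gamma)\leq-2V_W-2\big[\max(c,\bar c)-1\big].
\ee
No integration by parts was needed. The bound holds for each Grassmann coefficient of the integrand, and for every subgraph of every supergraph. Weinberg's theorem and the $R$-operation \cite{Weinberg,Collins} therefore apply directly.

According to (\ref{omega}), $\gamma$ can diverge only if $V_W=0$ and $c=\bar c=1$, and then only logarithmically. In this case the chiral lines form a spanning tree of $\gamma$, and so do the antichiral lines. We call such a division of the lines an \emph{admissible coloring}. It requires $V_K=L+1$ and $P=2L$. All the $\theta_v$ then coincide, as do all the $\bar\theta_v$, and the lines of $\gamma$ contribute nothing to the exponent in (\ref{expo}). The supergraph reduces to a single integral over $d^4\theta$ of the product of its vertex factors, multiplied by $a^{-2L}$ and by the ordinary scalar Feynman integral with the same topology.

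The subdivergences also agree with those of this scalar integral. Indeed, a 1PI subgraph with $V'$ vertices has at most $V'-1$ lines of each kind. Its scalar degree of divergence, $2P'-4V'+4$, is therefore negative unless it is itself admissibly colored, in which case it is zero. Contracting an admissibly colored subgraph gives a new $K$-vertex, and neither creates nor removes a cycle of one color. Hence the counterterm of $\gamma$ is that of the scalar graph.

It remains to return to the usual loop expansion. Its propagator ${\cal G}$ includes the bilinear terms $U$ of $K$ and $W_1$, taken at a constant field where $K_{i\bar j}$ is positive and $W_{ij}$ is nondegenerate. If ${\cal G}_0$ denotes (\ref{props}), then for every $n$ we have the exact decomposition
\be
\label{dyson}
{\cal G}=\sum_{r=0}^{n-1}({\cal G}_0U)^r{\cal G}_0+({\cal G}_0U)^n{\cal G},
\ee
of the kind used in \cite{CMM}. Let us rescale the components of $\phi$ as $(A,\psi,F)\to(A,|p|^{1/2}\psi,|p|F)$. Then ${\cal G}_0^{-1}$ is of order $|p|^3$ and $U$ is of order $|p|^2$, so the last term in (\ref{dyson}) is suppressed by $|p|^{-n}$. For a given supergraph we choose $n$ so large that every 1PI subgraph containing this remainder has negative degree. All the other subgraphs have been analyzed above.

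We can now state the main result. For a scalar graph $\gamma$ with $L+1$ vertices and $2L$ lines, let $s_\gamma$ be the order of its automorphism group. Let $z_\gamma(\epsilon)$ be the pole part of its integral after subtraction of subdivergences, with the factor $(16\pi^2)^{-L}$ removed. Finally, let $K_\gamma$ be the sum, over the admissible colorings of $\gamma$, of the products of derivatives of $K$ placed at the vertices and contracted along the lines. \emph{For arbitrary $K$ and $W$, the full effective action of the theory (\ref{action}) is made ultraviolet finite at all loop orders by the single counterterm $\int d^8z\,\delta K$, where}
\be
\label{ct}
\delta K=-\sum_{L\geq1}\kappa^L\sum_{\gamma}\frac{z_\gamma(\epsilon)}{s_\gamma}\,K_\gamma .
\ee
The inner sum is finite, and it does not depend on $W$ or $M$. The fields, $a$ and $W$ are not renormalized, and no counterterm with covariant or space-time derivatives occurs.

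As a first check, the only one-loop graph is the bubble, with $z_\gamma=1/\epsilon$, $s_\gamma=4$ and two colorings. It gives $\delta K=-\kappa K_{i\bar j}K_{i\bar j}/(2\epsilon)$, which for $N=1$ cancels the pole found in \cite{GGNPS}.

We note that if $\Box$ in (\ref{action}) is replaced by a polynomial in $\Box$ of degree $n\geq2$, the bound (\ref{omega}) is lowered by $2(n-1)P$. Such models are finite for every $K$, and not only for the bilinear ones considered in \cite{GNP}.

\section{Three-loop beta function}

The bare potential is $\mu^{2\epsilon}(K+\delta K)$, and the $L$-loop term of (\ref{ct}) is homogeneous of degree $L+1$ in $K$. Independence of $\mu$ then gives $\mu\,dK/d\mu=-2\epsilon K+\beta$, with
\be
\label{beta}
\beta=-\sum_{L\geq1}\kappa^LB_L,\qquad B_L=\sum_\gamma\frac{b_\gamma}{s_\gamma}K_\gamma,\qquad b_\gamma=2L\,\mathop{\rm Res}_{\epsilon=0}z_\gamma .
\ee

For a graph with a cut vertex, $z_\gamma$ factorizes and has no simple pole. In an admissibly colored graph, two vertices are joined by at most two lines. This leaves one graph at one loop and one at two loops. At three loops there are four vertices and six lines, and the underlying simple graph is a square, a square with a diagonal, or a tetrahedron. The complete list is
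\begin{center}
\begin{tabular}{clccc}
\hline
$L$ & graph & $\ s_\gamma\ $ & $\ b_\gamma\ $ & colorings\\
\hline
1 & bubble & 4 & 2 & 2\\
2 & triangle with one side doubled & 4 & 2 & 4\\
3 & (A) square with two adjacent sides doubled & 8 & $-2$ & 8\\
3 & (B) square with two opposite sides doubled & 16 & $-2$ & 8\\
3 & (C) square with a doubled diagonal & 8 & 2 & 8\\
3 & (D) square with a diagonal and one side doubled & 2 & 4 & 8\\
3 & (E) tetrahedron & 24 & $12\zeta(3)$ & 12\\
\hline
\end{tabular}
\end{center}
All these are vertex graphs of the $\varphi^4$ theory, and we take their residues from the literature \cite{KSF,Steudtner}. For the triangle, $z_\gamma=-1/(2\epsilon^2)+1/(2\epsilon)$. The three-loop entries are related to the coefficients in Eq.~(3.8) of \cite{Steudtner} by $b_A=4\tau_6$, $b_B=4\tau_2$, $b_C=4\tau_4$, $b_D=2\tau_8$ and $b_E=\tau_1$, the factors being the symmetry factors of the graphs with fixed external legs.

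The colorings are found as follows. The two lines of a doubled edge must have different colors, and contracting them leaves an admissibly colored graph with one loop less. Repeating this step gives the $2^L$ colorings of each graph except (E). In the tetrahedron, the complement of a star is a triangle, so the chiral tree must be one of the twelve paths through all four vertices. Substitution in (\ref{beta}) gives
\bea
\label{BN}
B_1&=&K_{i\bar j}K_{i\bar j},\qquad B_2=2K_{i\bar j}K_{ik\bar l}K_{k\bar j\bar l},\nonumber\\
B_3&=&-2K_{i\bar j}K_{ik\bar l}K_{m\bar j\bar n}K_{km\bar l\bar n}
-K_{ik\bar l}K_{k\bar j\bar l}K_{im\bar n}K_{m\bar j\bar n}\nonumber\\
&&+K_{i\bar j}K_{k\bar l}\big(K_{im\bar l\bar n}K_{km\bar j\bar n}+K_{ikm\bar n}K_{m\bar j\bar l\bar n}\big)\nonumber\\
&&+4\Big[K_{i\bar j}K_{ik\bar l}\big(K_{km\bar n}K_{m\bar j\bar l\bar n}+K_{m\bar l\bar n}K_{km\bar j\bar n}\big)+c.c.\Big]\nonumber\\
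&&+6\zeta(3)K_{i\bar j\bar l}K_{ik\bar n}K_{km\bar j}K_{m\bar l\bar n},
\eea
where the five terms of $B_3$ come from (A)--(E), in this order. For one superfield we write $K_{rs}=\partial_\Phi^r\partial_{\bar\Phi}^sK$ and $G=K_{11}$. Then
\bea
\label{B1}
B_1&=&G^2,\qquad B_2=2G|K_{21}|^2,\nonumber\\
B_3&=&G^2\big(K_{22}^2+|K_{31}|^2\big)+4G\big(K_{21}^2K_{13}+K_{12}^2K_{31}\big)\nonumber\\
&&+6GK_{22}|K_{21}|^2+\big(6\zeta(3)-1\big)|K_{21}|^4 .
\eea

These expressions admit an independent test. For $K=\frac g4\Phi^2\bar\Phi^2$, the lines of each color form open paths which interact only with the paths of the other color. These are the diagrams of two species of mutually avoiding random walks, and a perturbation $\eta\,\Phi^m\bar\Phi^n$ describes a star with $m$ arms of one species and $n$ arms of the other. We put $u=-\kappa g$, $s=m+n-2$ and $d=4-\varepsilon$. To first order in $\eta$, Eq.~(\ref{B1}) gives
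\bea
\mu\frac{du}{d\mu}&=&-\varepsilon u+4u^2-8u^3+24\big(1+\zeta(3)\big)u^4,\nonumber\\
\gamma_{mn}&=&mn\Big[2u-2(1+s)u^2+\big(8+4s^2+12\zeta(3)s\big)u^3\Big],
\eea
where $\gamma_{mn}$ is the loop contribution to $\mu\,d\ln\eta/d\mu$. At the fixed point $u_*=\varepsilon/4+\varepsilon^2/8+(1-3\zeta(3))\varepsilon^3/32$, we obtain
\be
\gamma_{mn}=mn\Big[\frac\varepsilon2-(m+n-3)\frac{\varepsilon^2}{8}+(m+n-3)\big(m+n-3+3\zeta(3)\big)\frac{\varepsilon^3}{16}\Big].
\ee
For all $m$ and $n$, this coincides with the copolymer star exponent $-\eta^G_{mn}$ of von Ferber and Holovatch, Eq.~(11) of \cite{FH}.

\section{Renormalizable and finite general Lagrangians}

Let $K$ be a polynomial of degree $n$. Each $K_\gamma$ contains $L+1$ factors of $K$ and $4L$ derivatives, so the $L$-loop counterterm has degree at most $n+L(n-4)$. A term that survives the integration over $d^8z$ has degree at least two. Hence quadratic models are finite, cubic models diverge only at one loop, and \emph{quartic models are renormalizable with finitely many counterterms, for any $N$ and any $W$}.

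For $N=1$ the degree four cannot be exceeded. Let $G_{n-2}\neq0$ be the highest homogeneous part of $G$, with $n\geq5$. Its square is nonnegative and vanishes at the origin, so by the minimum principle it is not harmonic. The one-loop counterterm therefore contains a nontrivial term of degree $2n-4>n$.

Let us consider the even quartic model,
\be
\label{quartic}
K=Z\bar\Phi\Phi+\frac g4\Phi^2\bar\Phi^2+\frac16\big(h\Phi^3\bar\Phi+\bar h\Phi\bar\Phi^3\big).
\ee
Its metric, $G=Z+g|\Phi|^2+{\rm Re}(h\Phi^2)$, is positive for all $\Phi$ exactly when $Z>0$ and $g\geq|h|$. The couplings $\kappa g$ and $\kappa h$ are dimensionless. With $H=|h|^2$, Eq.~(\ref{B1}) yields
\bea
\label{gh}
\beta_g&=&-\kappa(4g^2+2H)-\kappa^2(8g^3+16gH)\nonumber\\
&&-\kappa^3\big[24g^4+118g^2H+14H^2+24\zeta(3)(g^4+4g^2H+H^2)\big],\nonumber\\
\beta_h&=&-h\Big\{6\kappa g+\kappa^2(18g^2+6H)+\kappa^3\big[72g^3+84gH+72\zeta(3)(g^3+gH)\big]\Big\},\nonumber\\
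\beta_Z&=&-Z\Big\{2\kappa g+2\kappa^2(g^2+H)+8\kappa^3(g^3+3gH)\Big\}.
\eea

At $h=g$, the quartic part of $K$ is equivalent to $g(\Phi+\bar\Phi)^4/24$. By (\ref{ct}), a function of $\Phi+\bar\Phi$ generates only functions of $\Phi+\bar\Phi$. Also, each $K_\gamma$ has equal numbers of holomorphic and antiholomorphic derivatives, so the flow commutes with phase rotations of $\Phi$. The surface $|h|=g$ is therefore invariant at every order. In agreement with this, (\ref{gh}) gives $\beta_g=\beta_h$ at $h=g$.

It follows that the flow cannot leave the cone $g\geq|h|$. Inside it, $\beta_g\leq-4\kappa g^2[1+O(\kappa g)]$, so for weak coupling both $g$ and $h$ tend to zero as $\mu\to\infty$. \emph{The interacting model (\ref{quartic}) is asymptotically free whenever its metric is everywhere positive.}

For the one-loop flow the condition $g\geq|h|$ is also necessary. If $g\leq-|h|$ and $g\neq0$, then $g$ decreases away from zero. If $|g|<|h|$, the ratio $(H-g^2)/|h|^{4/3}$ is a positive constant of the flow, and this keeps $|h|$ away from zero.

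Since the fields are not renormalized, the effective action is independent of $\mu$ when it is expressed through the running $K$. For $h=0$, the leading powers of $\ell=\ln(\mu_0^2/\mu^2)$, where $\mu_0$ is a fixed scale of the order of the background-dependent masses, are thus summed by
\be
K_{LL}=\frac{Z\,\bar\Phi\Phi}{\sqrt{1+2\kappa g\ell}}+\frac g4\,\frac{\Phi^2\bar\Phi^2}{1+2\kappa g\ell}.
\ee

Now we turn to finiteness, by which we mean the vanishing of $\int d^8z\,\delta K$. Let $N=1$ and $G>0$ on a connected domain. The one-loop counterterm vanishes if and only if $G^2$ is harmonic, that is, locally
\be
\label{fin1}
G^2=f(\Phi)+\bar f(\bar\Phi).
\ee
If the domain is the whole plane, Liouville's theorem forces $G$ to be constant, as stated in \cite{GGNPS}. On smaller domains there are infinitely many nonminimal solutions, for example $K=\frac4{15}(\Phi+\bar\Phi)^{5/2}$ with ${\rm Re}\,\Phi>0$.

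These solutions fail at the next order. For (\ref{fin1}) we have $B_2=|f'|^2/(2G)$. Wherever $f'\neq0$,
\be
\partial\bar\partial\ln B_2=\frac{|f'|^2}{2G^4}>0,\qquad
\partial\bar\partial B_2=B_2\big(\partial\bar\partial\ln B_2+|\partial\ln B_2|^2\big)>0 ,
\ee
so the two-loop simple pole does not vanish. \emph{Thus a model with one superfield is finite through two loops if and only if $G$ is constant, and it is then finite at all orders.}

With several superfields, there are curved models which are finite at all orders. Let us take the fields $X^\alpha,Y^\alpha$, $\alpha=1,2$, with the higher-derivative term $-aX^\alpha\Box Y^\alpha$ and
\be
K=\bar Y^\alpha Y^\alpha+k(X,\bar X).
\ee
Every chiral line joins an $X$-leg to a $Y$-leg. In an admissibly colored graph, the number of chiral lines therefore equals the number of $\bar YY$ vertices. This number is $L$, while the total number of vertices is $L+1$, so there is exactly one $k$-vertex. The graph is a bouquet of $L$ bubbles, and $K_\gamma\propto(\partial_\alpha\bar\partial_\alpha)^Lk$. Hence the theory is finite for any $W$ if $\partial_\alpha\bar\partial_\alpha k$ is constant. An example is
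\be
k=|X^1|^2+|X^2|^2+\lambda\big(|X^1|^4+|X^2|^4-4|X^1|^2|X^2|^2\big),
\ee
whose metric is positive near the origin and has nonzero curvature there for $\lambda\neq0$.

\section{Two-loop effective potential}

Finally, let us calculate the finite part of the two-loop K\"{a}hlerian effective potential for $N=1$, with arbitrary $K$ and $W$. We assume $G>0$ and $W''\neq0$. Following \cite{BKY}, we neglect the covariant derivatives of the background, so the purely holomorphic and antiholomorphic vertices of $K$ drop out. We introduce
\be
m_p=ap^2+W'',\qquad {\cal D}_p=G^2p^2+|m_p|^2=a^2(p^2+\Omega_+)(p^2+\Omega_-).
\ee
Since ${\cal D}_p>0$ for $p^2\geq0$, the $\Omega_\pm$ are either positive or a complex conjugate pair. In our scheme, the one-loop result of \cite{GGNPS} reads
\be
K^{(1)}=\frac1{32\pi^2}\sum_{\sigma=\pm}\Omega_\sigma\Big(2-\ln\frac{\Omega_\sigma}{\mu^2}\Big).
\ee

The bosonic part of the quadratic Lagrangian is $G(\bar A\Box A+\bar FF)+(m_pAF+c.c.)$. It gives
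\be
\langle A\bar A\rangle=\frac{G}{{\cal D}_p},\qquad \langle AF\rangle=-\frac{\bar m_p}{{\cal D}_p},\qquad \langle\bar A\bar F\rangle=-\frac{m_p}{{\cal D}_p},\qquad \langle AA\rangle=\langle A\bar F\rangle=0 .
\ee
For a constant background, a supergraph with a full superspace vertex has an integrand independent of the coordinates of that vertex. We may therefore evaluate this vertex at $\theta=\bar\theta=0$, where $\phi=A$. No fermionic lines then appear at two loops.

The figure-eight supergraph contains the vertex $\frac14K_{22}\phi^2\bar\phi^2$ and equals $\hf K_{22}{\cal J}^2$, where ${\cal J}=\int_pG/{\cal D}_p$. The other quartic vertices do not contribute, because $\langle\phi\phi\rangle$ vanishes at coincident points.

In the sunset supergraphs the vertices are $\hf K_{21}\phi^2\bar\phi$, $\frac16W'''\phi^3$ and their conjugates. Their Grassmann integrals have the bosonic parts $K_{21}(AF\bar F+\hf A^2\Box\bar A)$ and $\hf W'''A^2F$. We denote $C=K_{21}/G$ and label the lines by $1,2,3$, with $p_1+p_2+p_3=0$. Apart from the common factor $G^3/({\cal D}_1{\cal D}_2{\cal D}_3)$, the nonzero contractions are
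\bea
K_{21}K_{12}:&&\quad |C|^2\Big(\bar m_2m_3-\hf G^2p_3^2\Big),\nonumber\\
K_{21}\bar W'''+c.c.:&&\quad -\hf\,C\bar W'''m_3+c.c.,\nonumber\\
W'''\bar W''':&&\quad \frac16|W'''|^2 .
\eea
The last line is the usual Wess--Zumino supergraph, in which one of the three $\langle\phi\bar\phi\rangle$ lines completes both chiral measures. Using $G^2p_3^2={\cal D}_3-|m_3|^2$ and symmetrizing over the lines, we obtain the unrenormalized expression
\be
\label{bare}
K^{(2)}_0=\hf\big(K_{22}-G|C|^2\big){\cal J}^2+\frac{G^3}{6}\int_{p_1}\int_{p_2}\frac{|W'''-C(m_1+m_2+m_3)|^2}{{\cal D}_1{\cal D}_2{\cal D}_3}.
\ee

To perform the integrals we use the partial fractions
\be
\frac{G}{{\cal D}_p}=\sum_{\sigma=\pm}\frac{\rho_\sigma}{p^2+\Omega_\sigma},\qquad \rho_\pm=\mp\frac{G}{a^2(\Omega_+-\Omega_-)},
\ee
for which $\sum_\sigma\rho_\sigma=0$ and $\sum_\sigma\rho_\sigma\Omega_\sigma=-G/a^2$. The terms $a^2|C|^2p_k^4$ in the numerator of (\ref{bare}) leave a contact contribution $\hf G|C|^2{\cal J}^2$, which cancels the $C$-dependent part of the first term. In all the remaining contributions, $p_k^2$ in the numerator is replaced by $-\Omega_k\equiv-\Omega_{\sigma_k}$. The numerator becomes $Y\tilde Y$, where
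\bea
Y&=&W'''-C\big[3W''-a(\Omega_1+\Omega_2+\Omega_3)\big],\nonumber\\
\tilde Y&=&\bar W'''-\bar C\big[3\bar W''-a(\Omega_1+\Omega_2+\Omega_3)\big].
\eea

Let ${\bf J}(x)$ and ${\bf I}(x,y,z)$ be the scalar tadpole and sunset integrals with squared masses $x,y,z$, multiplied by $16\pi^2$ and $(16\pi^2)^2$ respectively. Up to terms vanishing at $\epsilon=0$, they are \cite{FJJ}
\bea
\label{masters}
{\bf J}(x)&=&-\frac x\epsilon+J(x),\qquad J(x)=x\Big(\ln\frac x{\mu^2}-1\Big),\nonumber\\
{\bf I}(x,y,z)&=&I(x,y,z)+\frac{{\bf J}(x)+{\bf J}(y)+{\bf J}(z)}{\epsilon}+\frac{x+y+z}{2}\Big(\frac1{\epsilon^2}-\frac1\epsilon\Big).
\eea
Here $I$ is the standard finite function, given in terms of logarithms and dilogarithms in \cite{FJJ}.

The only term of $Y\tilde Y$ which survives the weighted sums over both $\sigma_2$ and $\sigma_3$ is $2a^2|C|^2\Omega_2\Omega_3$. Hence, for any function $f$,
\be
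\frac16\sum_{\sigma_1\sigma_2\sigma_3}\rho_1\rho_2\rho_3\,Y\tilde Y\big[f(\Omega_1)+f(\Omega_2)+f(\Omega_3)\big]=\frac{|K_{21}|^2}{a^2}\sum_\sigma\rho_\sigma f(\Omega_\sigma),
\ee
where $\rho_k\equiv\rho_{\sigma_k}$. By (\ref{masters}), the divergent terms of the sunset then add up to
\be
\frac{\kappa|K_{21}|^2}{\epsilon}\,{\cal J}-\frac{\kappa^2}{2}G|K_{21}|^2\Big(\frac1{\epsilon^2}-\frac1\epsilon\Big).
\ee
The one-loop counterterm $-\kappa G^2/(2\epsilon)$, inserted in a loop, adds $-\kappa(GK_{22}+|K_{21}|^2){\cal J}/\epsilon$. Since ${\cal J}-\kappa G/\epsilon$ is finite, all the nonlocal poles cancel, and the remaining divergence is
\be
-\frac{\kappa^2}{2}\Big[\frac{G^2K_{22}}{\epsilon^2}+G|K_{21}|^2\Big(\frac1{\epsilon^2}-\frac1\epsilon\Big)\Big].
\ee
It does not depend on $W$. It is cancelled exactly by the two-loop part of (\ref{ct}), which consists of the triangle and of the chain of two bubbles ($z_\gamma=-1/\epsilon^2$, $s_\gamma=8$, four colorings). This confirms (\ref{ct}) at two loops by a calculation with the full propagators.

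The renormalized two-loop potential is therefore
\be
\label{final}
K^{(2)}=\frac1{(16\pi^2)^2}\bigg\{\frac{K_{22}}{2}\Big[\sum_\sigma\rho_\sigma J(\Omega_\sigma)\Big]^2
+\frac16\sum_{\sigma_1\sigma_2\sigma_3}\rho_1\rho_2\rho_3\,Y\tilde Y\,I(\Omega_1,\Omega_2,\Omega_3)\bigg\}.
\ee
The case $\Omega_+=\Omega_-$ is obtained by continuity.

Two limits can be compared with earlier work. For $K=\bar\Phi\Phi$ we have $K_{22}=C=0$, and only the finite $|W'''|^2$ supergraph evaluated in \cite{GNP} remains. Setting $a=0$ in (\ref{bare}), we recover the curvature term and the squared covariant derivative $|W'''-3CW''|^2$ of the two-derivative model \cite{GN}.

\section{Summary}

We found the all-order counterterms of the chiral superfield theory with the higher-derivative term $\Phi\Box\Phi$. A supergraph has an overall divergence only if its chiral lines and its antichiral lines each form a spanning tree. As a result, the general Lagrangian is the only renormalized quantity, and its counterterms (\ref{ct}) are fixed by logarithmically divergent scalar graphs, whatever the chiral potential. We obtained the three-loop beta function (\ref{BN}) for any number of superfields, and the two-loop effective potential (\ref{final}) for one superfield.

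The divergence found in \cite{GGNPS} is thus the first term of a closed renormalization group flow for $K$. Quartic models are strictly renormalizable, and the model (\ref{quartic}) is asymptotically free when its metric is positive. For one superfield, it is two-loop rather than one-loop finiteness that singles out the minimal Lagrangian. With several superfields, curved models that are finite at all orders exist.

These results are perturbative. The theory contains the ghost states described in \cite{Ant}, and we have not addressed unitarity or the continuation to Minkowski space.

\end{document}
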